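\documentclass[oneside,11pt]{amsart}
\usepackage[a4paper,scale={.75,.75}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fil}{\mathscr{F}}
\newcommand{\Fil}{\widehat{\mathscr{F}}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\df}{def}

\title{Sticky processes in an orthant as solutions to time change equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G51, 60J60, 34F05, 65C30}

\begin{document}

\begin{abstract}
Ram\'irez and Uribe Bravo showed that a sticky L\'evy process on the half-line is the unique solution of a Time Change Equation (TCE), although the It\^o equation of sticky Brownian motion has no strong solution. Their proof rests on a monotonicity which is lost when several clocks interact.

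We prove that the phenomenon persists in every dimension. We consider TCEs in an orthant, driven by independent L\'evy processes, whose coefficients depend on the whole state and jump from one face to another. If each sticky coordinate has its own driver, with a Gaussian part, then for almost every realization of the drivers the TCE has exactly one solution from every starting point. No monotonicity or smallness of the interaction is needed. The solution is adapted and strong Markov, and Euler's method converges to it under arbitrary approximations of the drivers.

At a corner, the Gaussian part cannot be replaced by stable noise: for every $\alpha\in(1,2)$ we give an equation with two sticky $\alpha$-stable coordinates and no strong solution.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Shortly after Feller \cite{Fe} found that a diffusion on a half-line can spend positive time at the boundary without ever resting there, Wentzell \cite{We} described the corresponding boundary conditions in several dimensions. These are much richer. While it is stuck, the process may diffuse along the boundary with coefficients unrelated to those of the interior, and in a domain with corners every face has its own dynamics. The usual constructions, by weak solutions, martingale problems or Dirichlet forms \cite{IW,Gr,FGV}, produce a law. We ask whether the trajectories can be computed from those of given L\'evy processes.

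Fix integers $p\geq 1$ and $d,m\geq p$, and put
\[
E=[0,\infty)^p\times\R^{d-p},\qquad [p]=\{1,\dots,p\},\qquad A(x)=\{i\in[p]:x_i>0\}\quad(x\in\R^d).
\]
For $x\in E$, the set $A(x)$ records the face on which $x$ lies. Our data are the following.
\begin{enumerate}
\item[(H1)] $X^1,\dots,X^m$ are independent L\'evy processes in $\R^d$ starting at $0$, called the drivers. For $i\in[p]$, the $i$th coordinate $X^k_i$ vanishes if $k\neq i$, and $X^i_i$ has no negative jumps.
\item[(H2)] For each $A\subset[p]$, the functions $\beta^A:\R^d\to\R^m$ and $b^A:\R^d\to\R^d$ are of class $C^2_b$. If $i\in[p]\setminus A$, then $\beta_i^A=0$ and $\inf b_i^A>0$. For all the other indices $k$, $\inf\beta^A_k>0$.
\end{enumerate}
We write $\beta(x)=\beta^{A(x)}(x)$ and $b(x)=b^{A(x)}(x)$. No relation between the coefficients of different faces is imposed. Let $\mathcal L_k$ be the generator of $X^k$ and set
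\[
\mathcal A g=\sum_{k=1}^m\beta_k\,\mathcal L_kg+b\cdot\nabla g .
\]

\begin{definition}\label{D:sticky}
A \emph{sticky process based on $(X,\beta,b)$} is a c\`adl\`ag strong Markov process $Z$ in $E$ with the following properties, for every starting point $z$. The process $g(Z_t)-\int_0^t\mathcal Ag(Z_s)\,ds$ is a martingale for each $g\in C_c^\infty(\R^d)$. Almost surely, none of the first $p$ coordinates vanishes on an interval of time, and
\[
\lim_{t\to0+}\frac1t\int_0^t\I\big(A(Z_s)=A(z)\big)\,ds=1 .
\]
\end{definition}

When $X^k=\zeta_kB^k$, for vectors $\zeta_k$ and scalar Brownian motions $B^k$, the operator $\mathcal A$ corresponds to the stochastic differential equation (SDE)
\[
dZ_t=\sum_k\sqrt{\beta_k(Z_t)}\,\zeta_k\,dB^k_t+b(Z_t)\,dt .
\]
This equation does not answer our question, since it has no strong solution even for sticky Brownian motion on the half-line \cite{Ch,Wa}. Following Doeblin's approach, we consider instead the TCE
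\begin{equation}\label{E:tce}
Z_t=z+\sum_{k=1}^mX^k(C^k_t)+\int_0^tb(Z_s)\,ds,\qquad C^k_t=\int_0^t\beta_k(Z_s)\,ds .
\end{equation}
Ram\'irez and Uribe Bravo \cite{RU} proved that \eqref{E:tce} has a unique solution, which is adapted, when $d=m=1$, the driver has unbounded variation, $\beta=\I_{(0,\infty)}$ and $b$ is a positive multiple of $\I_{\{0\}}$.

With several clocks, adaptedness is expressed as in \cite[Ch.~6]{EK}. For $c\in[0,\infty)^m$, let $\fil_c$ be the intersection over $\eta>0$ of the completions of $\sigma(X^k(s):s\leq c_k+\eta,\ k\leq m)$. A random vector $\tau$ is a \emph{stopping point} if $\{\tau\leq c\}\in\fil_c$ for all $c$, in the coordinatewise order, and $\fil_\tau$ is defined as for stopping times. A solution of \eqref{E:tce} is \emph{strong} if each $C_t$ is a stopping point and $Z_t$ is measurable with respect to $\Fil_t=\fil_{C_t}$. Our last hypothesis is:
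\begin{enumerate}
\item[(H3)] Either each $X^i_i$, $i\in[p]$, has a non-zero Gaussian part, or $p=1$ and there is $\alpha>1$ such that $\log\EE\, e^{-aX^1_1(1)}\geq a^\alpha$ for all large $a$.
\end{enumerate}

\begin{theorem}\label{T:main}
Assume \textup{(H1)--(H3)}. There is an event of probability one on which, for every $z\in E$, exactly one measurable function $Z:[0,\infty)\to\R^d$ satisfies \eqref{E:tce}. This solution is strong, and it is a sticky process based on $(X,\beta,b)$ in the filtration $(\Fil_t)$.
\end{theorem}

Uniqueness holds among all functions, adapted or not; this is path-by-path uniqueness in the sense of Davie \cite{Da}. The simplest new case is sticky Brownian motion in the orthant with oblique reflection,
\[
Z^i_t=z_i+B^i\Big(\int_0^t\I(Z^i_s>0)\,ds\Big)+\sum_{j=1}^p r_{ij}\int_0^t\I(Z^j_s=0)\,ds,\qquad i\in[p].
\]
Here (H2) only asks that the drift point inwards on every face: $\sum_{j\in S}r_{ij}>0$ whenever $i\in S\subset[p]$. The off-diagonal entries may have both signs, and there is no condition on a spectral radius. The theorem also covers state-dependent stickiness, diffusion and jumps along the boundary, and interface models of the type of \cite{FGV} with bounded smooth forces. Hypothesis (H1) does exclude correlation between the noises of two sticky coordinates, so the processes of \cite{HW,RS} are not treated here.

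Multiparameter TCEs were developed by Kurtz \cite{Ku80}. They are random ordinary differential equations for the clocks (see \cite[Example 3.8]{Ku14}), but the vector field is no smoother than the drivers, so the classical uniqueness theorems do not apply. The pathwise results of \cite{KS,RU,CPU,GT} rely on having a single clock or on monotonicity. Neither is available for \eqref{E:tce}, whose rates are moreover discontinuous and vanish on sets where the solution spends positive time.

Our second result concerns Euler's method. Given c\`adl\`ag functions $X^{k,n}$ and points $z_n\in\R^d$, write $\underline t=\lfloor nt\rfloor/n$ and define recursively
\begin{equation}\label{E:euler}
Z^n_t=z_n+\sum_{k=1}^mX^{k,n}(C^{k,n}_{\underline t})+\int_0^{\underline t}b(Z^n_s)\,ds,\qquad C^{k,n}_t=\int_0^t\beta_k(Z^n_s)\,ds .
\end{equation}

\begin{theorem}\label{T:euler}
Assume \textup{(H1)--(H3)} and fix $z\in E$. Almost every realization of the drivers has the following property. Whenever $z_n\to z$ and $X^{k,n}\to X^k$ in the Skorohod topology for each $k$, we have $C^n\to C$ uniformly on compact sets and $Z^n\to Z$ in the Skorohod topology.
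\end{theorem}

Hence the scheme inherits the mode of convergence of the drivers: almost sure, in probability or in law. It uses a fixed time step, with no projection or boundary correction. Earlier strong approximations are one-dimensional \cite{Am,RU}. Weak approximations by Markov chains are given in \cite{BH} and, in several dimensions, in \cite{MLZ}. The recent paper \cite{JH} gives a weak scheme of Euler type on the half-line and reviews the difficulties in higher dimension.

A heuristic count explains (H3). Say that excursions of two sticky coordinates \emph{cross} if they overlap in time and neither contains the other. We will see that disjoint or nested excursions do not amplify a perturbation of the clocks, whereas a crossing may multiply it by a constant. For $\alpha$-stable drivers, excursions of length $\zeta$ occur at rate $\zeta^{-1-1/\alpha}d\zeta$, and each one crosses an excursion of comparable length with probability of order $\zeta^{1-1/\alpha}$. Crossings therefore occur at rate $\zeta^{-2/\alpha}d\zeta$. There are always infinitely many, but for $\alpha=2$ the divergence is only logarithmic. Our third result confirms that the Brownian case is critical.

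\begin{theorem}\label{T:counter}
Let $\alpha\in(1,2)$, $p=m=2$ and $d=4$. Let $X^i=\xi^ie_i$, where $\xi^1,\xi^2$ are independent spectrally positive stable processes with $\EE\, e^{-a\xi^i(1)}=e^{a^\alpha}$. There are coefficients $\beta^A,b^A\in C_b^\infty$ satisfying \textup{(H2)} for which \eqref{E:tce}, with $z=0$, has solutions for almost every realization of the drivers but has no strong solution. Almost sure uniqueness fails, and the scheme \eqref{E:euler} with $X^{k,n}=X^k$ and $z_n=0$ does not converge in probability.
\end{theorem}

To prove uniqueness, we compare an arbitrary solution with a piecewise linear flow which approximates the equation at a polynomial rate, and show that the derivative of this flow grows at a much smaller polynomial rate. Deducing path-by-path uniqueness from an almost Lipschitz flow is an idea of Shaposhnikov \cite{Sh}. Writing the derivative of a switched flow as a product of matrices goes back to \cite{AG} and is standard in the perturbation analysis of queues \cite{Gl}. Lemma \ref{L:stability} is a transversality argument in the spirit of \cite{Br}, and Lemma \ref{L:shadow} adapts the time shift used in \cite{RU}. The main new ingredients are a family of norms which nested excursions do not increase (Lemma \ref{L:forms}) and the estimate on crossings (Lemma \ref{L:crossings}). Theorem \ref{T:counter} uses stages accumulating at time zero, as in Tsirelson's example \cite{Ts}.

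Section \ref{S:det} contains the deterministic part of the argument. In Section \ref{S:random} we apply it to L\'evy drivers and prove Theorems \ref{T:main} and \ref{T:euler}. Theorem \ref{T:counter} is proved in Section \ref{S:counter}.

\section{Deterministic analysis}\label{S:det}

In this section (H2) holds and the drivers are fixed c\`adl\`ag functions with the structure described in (H1). We first turn the drift into additional increasing clocks. Choose $K>\max_A\sup|b^A|$ so large that $\inf(b_i^A+K\beta_i^A)>0$ for all $i\in[p]$ and all $A$. Write $i^*=m+i$ and consider the following $M=m+p+2(d-p)$ drivers $f^k$ and rates:
\begin{itemize}
\item for $i\in[p]$, $f^i=X^i-Ke_i\Id$ with rate $\beta_i$, and $f^{i^*}=e_i\Id$ with rate $b_i+K\beta_i$;
\item for $p<k\leq m$, $f^k=X^k$ with rate $\beta_k$;
\item for $p<j\leq d$, the driver $e_j\Id$ with rate $b_j+K$, and the driver $-e_j\Id$ with rate $K$.
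\end{itemize}
Let $v^A(x)\in\R^M$ be the vector of rates on the face $A$. There are constants $0<\lambda\leq1\leq\Lambda$ such that $v_i^A=0$ for $i\in[p]\setminus A$ and all other components lie in $[\lambda,\Lambda]$. Put $\kappa=\Lambda/\lambda$, $\xi_i=f^i_i$ and
\[
x(u)=\sum_{k=1}^Mf^k(u_k),\qquad\text{so that}\qquad x_i(u)=\xi_i(u_i)+u_{i^*}\quad(i\in[p]).
\]
Let $u^z\in[0,\infty)^M$ have its first $m$ coordinates equal to zero and satisfy $x(u^z)=z$. Through $Z=x(u)$, the solutions of \eqref{E:tce} correspond one to one to the Lipschitz solutions of
\begin{equation}\label{E:ode}
\dot u=v^{A(x(u))}(x(u))\quad\text{almost everywhere}
\end{equation}
which start at $u^z$. Define
\[
L_i(c)=-\inf_{s\leq c}\xi_i(s),\qquad \gamma_i(a)=\inf\{c\geq0:L_i(c)\geq a\},
\]
\[
D=\{u\in[0,\infty)^M:L_i(u_i)\leq u_{i^*}\text{ for all }i\in[p]\}.
\]
The function $L_i$ is continuous because $\xi_i$ has no negative jumps. \emph{We assume throughout this section that the support $\mathcal R_i$ of $dL_i$ has Lebesgue measure zero.}

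If $u\in D$ and $L_i(u_i)<u_{i^*}$, then $x_i(u)>0$. On the other hand, all but countably many values of $L_i$ are taken at a single point $c$. Such a point belongs to $\mathcal R_i$ and, by right continuity, satisfies $\xi_i(c)=-L_i(c)$. Hence, along any path in $D$ for which $u_{i^*}$ is strictly increasing, and outside a countable set of times,
\begin{equation}\label{E:idle}
x_i(u)=0\iff L_i(u_i)=u_{i^*},\qquad\text{and in that case}\quad u_i=\gamma_i(u_{i^*})\in\mathcal R_i .
\end{equation}

\begin{proposition}\label{P:basic}
A solution of \eqref{E:ode} which starts in $D$ stays in $D$, and all its coordinates are strictly increasing.
\end{proposition}

\begin{proof}
The function $y=x_i(u)$ is c\`adl\`ag, has no negative jumps, and $y(0)\geq0$. If $y(t)<0$, there is $s<t$ with $y(s)\geq0$ and $y<0$ on $(s,t]$. Then $u_i$ is constant on $[s,t]$, so $y$ increases there, a contradiction. Thus $-\xi_i(u_i(s))\leq u_{i^*}(t)$ for $s\leq t$, and $u(t)\in D$. If $u_i$ were constant on an interval, $y$ would be strictly increasing there, hence positive in its interior. This would force $\dot u_i\geq\lambda$.
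\end{proof}

\subsection{Existence and approximation}

\begin{proposition}\label{P:euler}
Let $z_n\to z\in E$, let $X^{k,n}\to X^k$ in the Skorohod topology, and let $Z^n$ be given by \eqref{E:euler}. The functions $u^n(t)=u^z+\int_0^tv^{A(Z^n_s)}(Z^n_s)\,ds$ are relatively compact for uniform convergence on compact sets, and every limit $u$ solves \eqref{E:ode}. Along a subsequence converging to $u$, with $Z=x(u)$:
\begin{enumerate}[\upshape(a)]
\item $A(Z^n)\to A(Z)$ in measure on compact sets, and $Z^n_t\to Z_t$ for all but countably many $t$;
\item $Z^n\to Z$ in the Skorohod topology if no two of the functions $X^k\circ u_k$ jump at the same time.
\end{enumerate}
\end{proposition}

\begin{proof}
The $u^n$ are uniformly Lipschitz, which gives compactness. Suppose that $u^n\to u$; then $\dot u^n\to\dot u$ weakly in $L^2_{\rm loc}$. With $f^{k,n}$ defined from $X^{k,n}$ as above,
\[
Z^n_t=z_n-z+\sum_kf^{k,n}(u_k^n(\underline t)).
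\]
If $c_n\to c$, the limit points of $f^{k,n}(c_n)$ are among $f^k(c-)$ and $f^k(c)$, by \cite[Proposition 3.6.5]{EK}.

We claim that $u$ stays in $D$. If $L_i(u_i(t))>u_{i^*}(t)$, there is a continuity point $c\in(0,u_i(t))$ of $\xi_i$ with $\xi_i(c)+u_{i^*}(t)<0$. For large $n$, let $t_n<t$ be the last point of $\N/n$ at which $u^n_i\leq c$. The clock $u^n_i$ moves right after $t_n$, so the $i$th coordinate of $Z^n_{t_n}$ is positive. But $u^n_i(t_n)\to c$, so the upper limit of that coordinate is at most $\xi_i(c)+u_{i^*}(t)<0$. This proves the claim.

At a time when $L_i(u_i)<u_{i^*}$, we have $i\in A(Z^n)$ for all large $n$. Let $T$ be the set of the remaining times in a compact interval. By \eqref{E:idle}, $\int_T\dot u_i\leq\Leb(\mathcal R_i)=0$. Therefore
\[
\lambda\Leb\{t\in T:i\in A(Z^n_t)\}\leq\int_T\dot u^n_i\longrightarrow0 .
\]
Together with \eqref{E:idle}, this gives the first half of (a). It follows that $\dot u_i\geq\lambda$ almost everywhere on $\{x_i(u)>0\}$, so all coordinates of $u$ are strictly increasing, as in Proposition \ref{P:basic}. Hence $u_k(t)$ is a continuity point of $f^k$ for all but countably many $t$, which gives the second half of (a). By bounded convergence, $u$ solves \eqref{E:ode}.

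For (b), recall that in the Skorohod topology composition is continuous when the inner limit is continuous and strictly increasing, and addition is continuous at functions with no common jumps \cite[Theorems 3.1 and 4.1]{Wh}.
\end{proof}

\subsection{A piecewise linear flow and a criterion for uniqueness}

For the rest of the section assume that $L_i(\infty)=\infty$, and extend $f^i$ and $L_i$ by zero to negative times. We use three scales,
\[
\rho\in\{2^{-n}:n\geq1\},\qquad\delta=\rho^3,\qquad\ep=\rho^{12},
\]
and the time step $h=\ep/\Lambda$. The intervals $[j\ep,(j+1)\ep)$ are called \emph{cells}, and $c^\sharp$ is the right endpoint of the cell containing $c$. The symbol $\lesssim$ denotes inequality up to a constant which does not depend on $\rho$, on starting points, or on the time horizon $t_0\leq1/\Lambda$ used below.

For $i\in[p]$, let $\Theta_i:[0,\infty)\to\{\delta,2\delta,\dots\}$ be non-decreasing and constant on cells. It will be an approximation of the identity. Call $\gamma_i(\Theta_i(u_{i^*}))$ the \emph{ceiling} of the clock $i$, and let
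\[
\hat D=\{u\in\R^p\times[0,\infty)^{M-p}:u_i\leq\gamma_i(\Theta_i(u_{i^*}))\text{ for all }i\in[p]\}.
\]
The clock $i$ is \emph{idle} when it is at its ceiling. It is \emph{active} when it is strictly below, that is, when $L_i(u_i)<\Theta_i(u_{i^*})$. Let $\hat A(u)\subset[p]$ be the set of active clocks, and put
\[
\hat x(u)=\sum_kf^k(u_k^\sharp),\qquad\hat v(u)=v^{\hat A(u)}(\hat x(u)).
\]
From a point of $\hat D$, move with velocity $\hat v$ until some clock enters a new cell or reaches its ceiling, then recompute the velocity, and so on. There are finitely many changes in bounded time. This defines maps $\phi_t:\hat D\to\hat D$ with $\phi_{t+s}=\phi_t\circ\phi_s$.

A Lipschitz path $a$ in $\hat D$ is \emph{admissible} if, almost everywhere, $0\leq\dot a_k\leq\Lambda$ for all $k$, and $\dot a_k\geq\lambda$ unless $k$ is idle. Its \emph{defect} is $\df(a;s,t)=\int_s^t|\dot a-\hat v(a)|$.

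\begin{lemma}\label{L:stability}
Each $\phi_t$ is Lipschitz on bounded subsets of $\hat D$. For every admissible path $a$,
\[
|a(s+h)-\phi_h(a(s))|\lesssim\df(a;s,s+h).
\]
\end{lemma}

\begin{proof}
Let $a,a'$ be admissible on $[0,T]$. A \emph{wall} is a pair $(k,c)$, where $c$ is either a multiple of $\ep$ or a value taken by the ceiling of $k$ along one of the two paths. It \emph{separates} at time $t$ if exactly one of $a_k(t),a'_k(t)$ is at least $c$. When no wall separates, $\hat v(a)=\hat v(a')$.

The times at which a wall $w=(k,c)$ separates form an interval with left endpoint $s_w$. Its length is at most $2|a(s_w)-a'(s_w)|/\lambda$. This is clear for $k>p$. For $k=i\leq p$, suppose that $a_i(s_w)\geq c>a'_i(s_w)$. After half of the allotted time, $a'_{i^*}\geq a_{i^*}(s_w)$, so the ceiling of $a'_i$ is at least $c$. From then on $a'_i$ has speed at least $\lambda$ until it reaches $c$.

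Put $g(t)=\sup_{s\leq t}|a(s)-a'(s)|$ and $g_0=g(0)+\df(a;0,T)+\df(a';0,T)$. With $\kappa'=2\kappa\sqrt M$, we have shown that
\[
g(t)\leq g_0+\kappa'\sum_{w:\,s_w<t}g(s_w).
\]
By induction on the ordered times $s_w$, $g(T)\leq(1+\kappa')^Wg_0$, where $W$ is the number of walls which separate at some time. In a bounded region $W$ is bounded, which gives the first assertion. If the paths start together and $T=h$, then $W\leq M+2p$, which gives the second.
\end{proof}

Fix an integer $R\geq1$ and suppose that
\begin{equation}\label{E:theta}
a<\Theta_i(a)<a+2\rho\qquad\text{for }a\in[0,R+3],\ i\in[p].
\end{equation}
Let $w_k(c)=\sup\{|f^k(c+s)-f^k(c)|:0\leq s\leq3\kappa\rho\}$, and let $\mathcal N_i$ be the set of points within distance $2\kappa\rho$ of $\gamma_i([0,R+2])$. The accuracy of the approximation is measured by
\[
\Delta_\rho=\sum_{k=1}^M\int_0^{R+1}w_k(c)\,dc+\sum_{i=1}^p\Big(\int_0^{R+1}w_i(\gamma_i(a))\,da+\Leb(\mathcal N_i)\Big).
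\]

\begin{lemma}\label{L:shadow}
Assume \eqref{E:theta}. Let $u$ solve \eqref{E:ode} on $[0,t_0]$, with $t_0\leq1/\Lambda$ and $u(0)\in D\cap[0,R]^M$. There is an admissible path $\bar u$ such that $\bar u(0)=u(0)$, $0\leq\bar u_k-u_k\leq2\kappa\rho$ for all $k$, and $\df(\bar u;0,t_0)\lesssim\Delta_\rho$.
\end{lemma}

\begin{proof}
Set $\bar u_k=u_k$ for $k>p$. For $i\in[p]$, let $\bar u_i$ start at $u_i(0)$, move at speed $\dot u_i\vee\lambda$ while it is below the ceiling $\gamma_i(\Theta_i(u_{i^*}))$, and wait while it is at the ceiling. Since $L_i(u_i)\leq u_{i^*}<\Theta_i(u_{i^*})$, the true clock $u_i$ is always strictly below the ceiling. So $\bar u$ is admissible and $\bar u_i\geq u_i$.

The difference $\bar u_i-u_i$ can increase only at times $t$ at which $x_i(u)=0$, and then $L_i(u_i(t))=u_{i^*}(t)$. For such a $t$, put $s=(t-2\rho/\lambda)\vee0$. If $s>0$, then
\[
L_i(\bar u_i(s))\leq\Theta_i(u_{i^*}(s))<u_{i^*}(s)+2\rho\leq L_i(u_i(t)).
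\]
Hence $\bar u_i(s)\leq u_i(t)$, and this also holds if $s=0$. Therefore $\bar u_i(t)\leq u_i(t)+2\kappa\rho$ at all such times, and consequently at all times.

Suppose that $i$ belongs to exactly one of $A(x(u))$ and $\hat A(\bar u)$. By \eqref{E:idle}, at almost every such time one of $u_i,\bar u_i$ lies in $\gamma_i([0,R+2])$, while the other moves through $\mathcal N_i$ at speed at least $\lambda$. These times have measure at most $2\Leb(\mathcal N_i)/\lambda$.

When the two sets agree, $\dot{\bar u}=\dot u$, and
\[
|\dot{\bar u}-\hat v(\bar u)|\lesssim|x(u)-\hat x(\bar u)|\leq\sum_kw_k(u_k).
\]
To integrate $w_k(u_k)$, use the variable $c=u_k$ on the times when $\dot u_k\geq\lambda$. At the other times $k=i\leq p$ and $u_i=\gamma_i(u_{i^*})$, and we use the variable $a=u_{i^*}$. This yields the two integrals in $\Delta_\rho$.
\end{proof}

For $q>M$, put
\[
\Sigma_\rho=\sum_{s\in h\N,\ s\leq t_0}\ \int_{\hat D\cap[-1,R+2]^M}|\nabla\phi_s(u)|^q\,du .
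\]

\begin{proposition}\label{P:criterion}
In the setting of Lemma \ref{L:shadow}, for every $t\in h\N\cap[0,t_0]$,
\[
|u(t)-\phi_t(u(0))|\lesssim\rho+\Sigma_\rho^{1/q}\,\ep^{-M/q}\,\Delta_\rho^{1-M/q}.
\]
\end{proposition}

\begin{proof}
If $a\in\hat D\cap[0,R+1]^M$, the cube $a+[-1,0]^p\times[0,1]^{M-p}$ lies in $\hat D\cap[-1,R+2]^M$, because ceilings are non-decreasing. Let $a'$ be another such point, with $\max_k|a_k-a'_k|\leq1$. The point with coordinates $a_i\wedge a'_i$ for $i\leq p$ and $a_k\vee a'_k$ for $k>p$ belongs to both cubes, and is within $|a-a'|$ of $a$ and of $a'$. Morrey's inequality in each cube gives
\[
|\phi_s(a)-\phi_s(a')|\lesssim\Sigma_\rho^{1/q}|a-a'|^{1-M/q},\qquad s\in h\N\cap[0,t_0].
\]
Apply this bound and Lemma \ref{L:stability} to each term of
\[
\bar u(t)-\phi_t(u(0))=\sum_{j=1}^{t/h}\Big[\phi_{t-jh}\big(\bar u(jh)\big)-\phi_{t-jh}\big(\phi_h(\bar u(jh-h))\big)\Big].
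\]
There are at most $1/\ep$ terms, so H\"older's inequality bounds the sum by a constant times $\Sigma_\rho^{1/q}\ep^{-M/q}\df(\bar u;0,t_0)^{1-M/q}$. Lemma \ref{L:shadow} finishes the proof.
\end{proof}

The right-hand side does not involve $u$. To prove uniqueness, it suffices to make it tend to zero with $\rho$.

\subsection{The derivative of the flow}\label{S:derivative}

Assume that none of the numbers $\gamma_i(n\delta)$, $n\geq1$, is a multiple of $\ep$. Start the flow at a point $u$ with $\hat A(u)=[p]$; almost every point of $\hat D$ is of this kind. There are two kinds of \emph{events}. At a \emph{stop} of $i$, the clock $i$ reaches its ceiling and becomes idle. At an \emph{update} of $k$, the clock $k$ enters a new cell, and $\hat x$ changes by the increment of $f^k$ over that cell. If an update of $i^*$ raises $\Theta_i$ while $i$ is idle, it is followed at once by a \emph{release}, at which $i$ becomes active. Simultaneous events are performed one at a time, first the stops and then the updates, each in the order of the indices.

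For vectors $v,v'$ with $v_k>0$, define the linear map
\[
\mathsf S_k(v,v')y=y+\frac{y_k}{v_k}(v'-v).
\]
Suppose that the line $t\mapsto y+tv$ is followed until its $k$th coordinate equals $c$, and is then continued with velocity $v'$. The new line is $t\mapsto y'+tv'$, where $y'=y+(v'-v)(y_k-c)/v_k$. Thus $y'$ is an affine function of $y$ with linear part $\mathsf S_k(v,v')$. Also, $\mathsf S_k(v',v'')\mathsf S_k(v,v')=\mathsf S_k(v,v'')$ if $v'_k>0$, since both sides fix $\{y_k=0\}$ and send $v$ to $v''$. Accordingly, we attach the following matrices to the steps of the motion:
\begin{align*}
&\text{update of $k$, moving $\hat x$ from $x$ to $x'$, with active set $A$:}&&\mathsf S_k(v^A(x),v^A(x')),\\
&\text{release of $i$ at $\hat x=x$, from $A$ to $A\cup\{i\}$:}&&\mathsf R=\mathsf S_{i^*}(v^A(x),v^{A\cup\{i\}}(x)),\\
&\text{stop of $i$ at $\hat x=x$, from $A\cup\{i\}$ to $A$:}&&\mathsf P=\mathsf S_i(v^{A\cup\{i\}}(x),v^A(x)).
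\end{align*}
Let $J_t(u)$ be their ordered product over $(0,t]$. On the set of starting points with given initial cells and a given sequence of events in $(0,t]$, the map $\phi_t$ agrees with an affine map whose linear part is $J_t$. There are countably many such sets, and two Lipschitz maps have the same derivative almost everywhere on the set where they agree. Hence
\begin{equation}\label{E:jacobian}
\nabla\phi_t(u)=J_t(u)\quad\text{for almost every }u\in\hat D .
\end{equation}
Note that $(\mathsf Py)_i=0$, and that the $i$th coordinate is not changed again until $i$ is released.

Keep the active clocks in a list $\sigma$, initially $(1,\dots,p)$. A clock is appended at the end when it is released and is deleted when it stops. A stop of a clock which is not the last one in the list is called a \emph{crossing}. We write $\sigma i$ for the list $\sigma$ followed by $i$.

\begin{lemma}\label{L:forms}
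There are quadratic forms $Q_\sigma(x,\cdot)$ on $\R^M$, whose coefficients are $C_b^2$ functions of $x$, and a constant $\kappa_0>1$, such that $\kappa_0^{-1}|y|^2\leq Q_\sigma(x,y)\leq\kappa_0|y|^2$ and the following holds. If $A$ is the set of entries of $\sigma$ and $i\in[p]\setminus A$, then
\[
Q_{\sigma i}(x,\mathsf Ry)=Q_\sigma(x,y)\ \text{ if }y_i=0,\qquad Q_\sigma(x,\mathsf Py)\leq Q_{\sigma i}(x,y)\ \text{ for all }y .
\]
\end{lemma}

\begin{proof}
Write $v=v^A(x)$ and $v'=v^{A\cup\{i\}}(x)$, so that $v_i=0$. If $y_i=0$, then $\mathsf Ry=y+\ell(v'-v)$ for some number $\ell$, and $(\mathsf Ry)_i=\ell v'_i$. Therefore $\mathsf{PR}y=\mathsf Ry+\ell(v-v')=y$. Define recursively
\[
Q_\emptyset(x,y)=|y|^2,\qquad Q_{\sigma i}(x,y)=Q_\sigma(x,\mathsf Py)+|y-\mathsf{RP}y|^2 .
\]
Both relations follow. The entries of $\mathsf P$ and $\mathsf R$ are $C^2_b$ functions of $x$, which gives the regularity and the upper bound. The lower bound follows by induction from $|y|\leq|y-\mathsf{RP}y|+|\mathsf R|\,|\mathsf Py|$.
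\end{proof}

Thus releases, and stops other than crossings, do not increase the quadratic form of a transported vector. A crossing multiplies it by at most $\kappa_0^2$.

\section{Application to sticky processes}\label{S:random}

Assume (H1)--(H3). We recall some facts from \cite[Theorem VII.1]{Be}. Let $U$ be a L\'evy process with no negative jumps which is not a subordinator. Put $\psi(a)=\log\EE\, e^{-aU(1)}$, and let $\Phi(s)$ be the largest root of $\psi=s$. The first passage times of $U$ below the levels $-a$, $a\geq0$, form a possibly killed subordinator with Laplace exponent $\Phi$. In particular, the passage time $T_a$ satisfies
\begin{equation}\label{E:passage}
\PP(T_a\geq r)\leq2\,\EE\big[1-e^{-T_a/r}\big]\leq2a\,\Phi(1/r).
\end{equation}
Let $\psi_i,\Phi_i$ correspond to $\xi_i$. By (H3), there is $\alpha\in(1,2]$, equal to $2$ if $p\geq2$, such that
\begin{equation}\label{E:index}
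\psi_i(a)\gtrsim a^\alpha\ \text{ for large }a,\qquad\Phi_i(s)\lesssim s^{1/\alpha}\ \text{ for }s\geq1 .
\end{equation}
So $\gamma_i$ is the left-continuous version of a subordinator with no drift and infinite L\'evy measure. Consequently $\mathcal R_i$ is almost surely Lebesgue null, and for $a>0$ the law of $\gamma_i(a)$ has no atoms in $[0,\infty)$ \cite[Theorem 27.4]{Sa}.

On a time interval $[0,T]$, Equation \eqref{E:tce} only involves the drivers on $[0,\Lambda T]$. There they coincide, for large $n$, with the L\'evy processes obtained by removing the jumps of norm greater than $n$. These still satisfy (H1) and (H3). \emph{For the proof of uniqueness we may therefore assume that the drivers have bounded jumps.} We then enlarge $K$ so that $\EE\,\xi_i(1)<0$, which ensures that $L_i(\infty)=\infty$. These assumptions are in force until uniqueness has been proved.

\subsection{Estimates on the drivers}

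Let $P_1,\dots,P_p$ be independent Poisson processes of rate one, independent of the drivers, and take
\[
\Theta_i(a)=\rho+\delta P_i(a^\sharp/\delta).
\]
This auxiliary randomness is used only in the proof. It prevents the releases of one clock from being synchronized with the stops of another. Put $\zeta_{i,n}=\gamma_i(n\delta)-\gamma_i((n-1)\delta)$, and consider the conditions
\begin{gather}
\xi_i(\gamma_i(n\delta)^\sharp)+n\delta\leq\delta\qquad\text{for }i\in[p],\ 1\leq n\leq(R+4)/\delta,\label{E:regular}\\
\sum_{n\geq1:\ c\leq\gamma_i(n\delta)\leq c+\Lambda t_0}\Big(\delta+\sqrt{\zeta_{i,n}\wedge1}\Big)\leq\eta\log\frac1\rho\qquad\text{for }i\in[p],\ c\in[-1,R+2].\label{E:log}
\end{gather}

\begin{lemma}\label{L:drivers}
Let $\theta=(1-1/\alpha)/2$. Almost surely, \eqref{E:theta}, \eqref{E:regular} and $\Delta_\rho\leq\rho^\theta$ hold for all small $\rho$. If $\alpha=2$ and $\eta>0$, there is almost surely a rational $t_0\in(0,1/\Lambda]$ such that \eqref{E:log} holds for all small $\rho$.
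\end{lemma}

\begin{proof}
By Doob's inequality, \eqref{E:theta} fails with probability $O(\delta/\rho^2)=O(\rho)$. Since the jumps are bounded, $\EE\sup_{s\leq r}|f^k(s)|^2\lesssim r$ for bounded $r$. Almost surely $\xi_i(\gamma_i(n\delta))=-n\delta$. Hence, by the strong Markov property, \eqref{E:regular} fails with probability $O(\delta^{-1}\ep/\delta^2)=O(\rho^3)$.

For the same reasons, $w_k(c)$ and $w_i(\gamma_i(a))$ have expectation $O(\rho^{1/2})$. As $\gamma_i$ has no drift, $\Leb(\mathcal N_i)$ is at most $4\kappa\rho$ plus the sum of the jumps of $\gamma_i$ on $[0,R+2]$, each truncated at $4\kappa\rho$. Its expectation is $O(\rho\,\Phi_i(1/\rho))=O(\rho^{2\theta})$. Since $2\theta\leq1/2$, we get $\PP(\Delta_\rho>\rho^\theta)\lesssim\rho^\theta$. The first assertion follows from the Borel--Cantelli lemma.

Let $\alpha=2$. The variables $\delta+\sqrt{\zeta_{i,n}\wedge1}$, $n\geq1$, are independent and identically distributed, and $\PP(\zeta_{i,n}\geq y^2)\lesssim\delta/y$ for $y\leq1$ by \eqref{E:passage}. Their mean is therefore at most $\kappa_1\delta\log(1/\rho)$, for a constant $\kappa_1$, and their variance is $O(\delta)$. Fix a negative power $a$ of $2$ with $4\kappa_1a\leq\eta$. By Chebyshev's inequality, their sum over $n\delta\in(ja,(j+1)a]$ exceeds $\frac\eta2\log(1/\rho)$ with probability $O(\log^{-2}(1/\rho))$. This is summable over dyadic $\rho$. So, almost surely, for all small $\rho$ none of the sums with $ja\leq L_i(R+3)$ exceeds that bound.

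Now choose $t_0$ so that $L_i$ increases by at most $a$ on every subinterval of $[-1,R+3]$ of length $\Lambda t_0$. Each sum in \eqref{E:log} then involves at most two of these blocks.
\end{proof}

\subsection{Crossings and moments of the derivative}

For deterministic $t_0\leq1/\Lambda$ and $\eta>0$, let $G_\rho$ be the event on which \eqref{E:theta} and \eqref{E:regular} hold, as well as \eqref{E:log} if $p\geq2$.

We first describe how the flow discovers the randomness. The \emph{card} of a clock $k$ and a cell is the path of increments of $f^k$ over that cell, together with that of $P_i(\cdot/\delta)$ if $k=i^*$. The cards are independent. Fix $u\in[-1,R+2]^p\times[0,R+2]^{M-p}$, and at time zero reveal the cards of each clock $k$ up to and including the cell of $u_k$. They determine the event
\[
\Omega_u=\{L_i(u_i)<\Theta_i(u_{i^*})\text{ for all }i\in[p]\},
\]
on which we run the flow $a(t)=\phi_t(u)$. Each update reveals one more card, and the cards revealed so far determine the time and the nature of the next event. By induction on the number of events, the unrevealed cards remain independent, with their original laws, conditionally on the past. This extends to stopping times of the sequence of events. It also remains true, for the other clocks, if all the cards of one clock are revealed at the outset.

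Let $N$ be the number of crossings in $(0,t_0]$.

\begin{lemma}\label{L:crossings}
For every $\mu>0$ there is $\eta>0$, not depending on $t_0$ or $u$, such that $\EE[e^{\mu N};G_\rho\cap\Omega_u]\lesssim\rho^{-1}$ for all small $\rho$.
\end{lemma}

\begin{proof}
If $p=1$ there are no crossings. So let $p\geq2$ and $\alpha=2$. Fix distinct $i,j\in[p]$ and reveal all the cards of $i$ at the outset. Call an update of $j^*$ at a time $s\leq t_0$ a \emph{trial} if, just before it is performed:
\begin{itemize}
\item $i$ is active and $j$ is idle;
\item $\xi_j(a_j(s)^\sharp)$ plus the current value of $\Theta_j$ is at most $\delta$;
\item the first point $\gamma_i(n\delta)$, $n\geq1$, strictly to the right of $a_i(s)$ is at most $u_i+\Lambda t_0$.
\end{itemize}
Let $r\in(0,1]$ be the distance from $a_i(s)$ to that point. Whether an update is a trial, and the value of $r$, are known before its card is revealed. The trial \emph{succeeds} if $j$ is released and does not stop during $(s,s+r/\Lambda)$. Let $N_{ij}$ be the number of successes.

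\emph{Step 1: crossings come from successes.} At a crossing, some clock $i$ stops while a clock $j$ follows it in the list. If $j$ has been active since time zero, this is the first stop of $i$. Otherwise $j$ was released at a time $s$ at which $i$ was active, and both have remained active since. The clock $i$ can only stop at the points $\gamma_i(n\delta)$, so it needs time at least $r/\Lambda$ to do so. On $G_\rho$ the second condition above is automatic, so this release is a successful trial. Different crossings give different triples $(i,j,s)$. Hence
\begin{equation}\label{E:N}
N\leq p+\sum_{i\neq j}N_{ij}\qquad\text{on }G_\rho\cap\Omega_u .
\end{equation}

\emph{Step 2: the probability of success.} We claim that, given the past, a trial succeeds with probability at most
\[
\pi=\kappa_2\,\ep\,(r\vee\delta^2)^{-1/2},
\]
where $\kappa_2$ is a constant. A release requires a point of $P_j(\cdot/\delta)$ in the new cell, which has probability at most $\ep/\delta$. This settles the case $r\leq\delta^2$.

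Let $r>\delta^2$, and put $c_1=a_j(s)^\sharp$ and $c_2=a_{j^*}(s)+(1+\kappa)\ep$. The probability that $P_j(\cdot/\delta)$ has two or more points in $(a_{j^*}(s),c_2]$ is $O(\ep^2/\delta^2)=O(\ep)$. The probability that it has exactly one is $O(\ep/\delta)$. Independently of this and of the past,
\[
U(c)=\xi_j(c_1+c)-\xi_j(c_1)+\delta\big[P_j((c_2+\kappa c)/\delta)-P_j(c_2/\delta)\big],\qquad c\geq0,
\]
is a L\'evy process with no negative jumps.

Suppose that there is exactly one point and the trial succeeds. For $0\leq c<r/\kappa-\ep$, the clock $j$ passes $c_1+c$ while active, no later than $s+(c+\ep)/\lambda$. At that moment $a_{j^*}^\sharp\leq c_2+\kappa c$, and so
\[
0<\Theta_j(a_{j^*})+\xi_j(c_1+c)\leq2\delta+U(c).
\]
For small $\rho$ we have $r/\kappa-\ep\geq r/(2\kappa)$, so $U$ does not pass below $-2\delta$ before time $r/(2\kappa)$. The Laplace exponent of $U$ is at least $\psi_j-\kappa\Id$. By \eqref{E:index}, its inverse at $y\geq1$ is $O(\sqrt y)$, uniformly in $\rho$. By \eqref{E:passage}, the last event has probability $O(\delta/\sqrt r)$. Multiplying by $\ep/\delta$ proves the claim.

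\emph{Step 3: summing over the trials.} Trials are at least $\ep/\Lambda$ apart in time. Between two trials with the same point $\gamma_i(n\delta)$, the clock $i$ is active, so their values of $r$ differ by at least $\ep/\kappa$. These values lie in $(0,\zeta_{i,n}\wedge1]$ if $n\geq2$, and in $(0,1]$ if $n=1$. For $n\geq2$, the sum of $\pi$ over these trials is therefore at most
\[
\kappa_2\Big(\frac\ep\delta+\kappa\int_0^{\zeta_{i,n}\wedge1}\frac{dr}{\sqrt r}\Big)\lesssim\delta+\sqrt{\zeta_{i,n}\wedge1},
\]
and for $n=1$ it is bounded. By \eqref{E:log}, the sum over all trials satisfies $\sum\pi\leq\kappa_3(1+\eta\log(1/\rho))$ on $G_\rho$, where $\kappa_3$ does not depend on $\eta$.

The outcome of a trial is known before the next one, because $j$ must be idle again by then. Successive conditioning gives, for any $\mu'>0$,
\[
\EE\Big[\exp\Big(\mu'N_{ij}-e^{\mu'}\sum\pi\Big);\Omega_u\Big]\leq1 .
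\]
Take $\mu'=p^2\mu$ and $\eta=e^{-\mu'}/\kappa_3$. Then $\EE[e^{\mu'N_{ij}};G_\rho\cap\Omega_u]\lesssim\rho^{-1}$. We conclude by \eqref{E:N}, since $\exp(\mu\sum N_{ij})\leq\sum\exp(\mu'N_{ij})$.
\end{proof}

\begin{proposition}\label{P:moments}
For every integer $q>M$ there is $\eta>0$ such that, for every $t_0\leq1/\Lambda$ and all small $\rho$, $\EE[\Sigma_\rho;G_\rho]\lesssim\ep^{-1}\rho^{-1/2}$.
\end{proposition}

\begin{proof}
Fix $u$ and a unit vector $y_0$. Let $y$ be the image of $y_0$ under the matrices of Section \ref{S:derivative} met so far, and follow the quantity $V=Q_\sigma(\hat x,y)^q$ from event to event.

Suppose that the next event is an update of $k$, and let $x,A$ be the current values of $\hat x,\hat A$. The update changes $V=F(0)$ into $F(H)$, where
\[
F(H)=Q_\sigma\big(x+H,\ \mathsf S_k(v^A(x),v^A(x+H))y\big)^q
\]
and $H$ is the increment of $f^k$ on the new card. The first and second derivatives of $F$ are $O(|y|^{2q})=O(F(0))$, uniformly. Given the past, $|\EE H|+\EE|H|^2\lesssim\ep$. By Taylor's formula, the conditional expectation of $F(H)$ is at most $(1+\kappa_4\ep)F(0)$, for a constant $\kappa_4$.

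By Lemma \ref{L:forms}, a release leaves $V$ unchanged, a crossing multiplies it by at most $\kappa_0^{2q}$, and any other stop does not increase it. Hence
\[
V\cdot\kappa_0^{-2q\,\#\text{crossings}}\,(1+\kappa_4\ep)^{-\#\text{updates}}
\]
is a supermartingale indexed by the events. The number of events up to a time $s\leq t_0$ is a stopping time, and at most $M(1+1/\ep)$ of them are updates. It follows that
\[
\EE\big[|J_s(u)y_0|^{2q}\kappa_0^{-2qN};\Omega_u\big]\lesssim1 .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{L:crossings} with $e^\mu=\kappa_0^{2q}$, we get $\EE[|J_s(u)|^q;G_\rho\cap\Omega_u]\lesssim\rho^{-1/2}$. Now integrate in $u$, use \eqref{E:jacobian}, and sum over the $O(1/\ep)$ values of $s$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{T:main}, existence and uniqueness]
Fix $R$. Choose an integer $q>M$ so large that
\[
\theta':=\theta(1-M/q)-12(M+2)/q>0,
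\]
and take $\eta$ from Proposition \ref{P:moments}. For each rational $t_0\leq1/\Lambda$, the probabilities $\PP(G_\rho,\ \Sigma_\rho>\ep^{-2})\lesssim\ep\rho^{-1/2}$ are summable. Combining this with Lemma \ref{L:drivers}, we find almost surely a $t_0>0$ such that, for all small $\rho$, \eqref{E:theta} holds, $\Delta_\rho\leq\rho^\theta$ and $\Sigma_\rho\leq\ep^{-2}$. By Proposition \ref{P:criterion}, every solution of \eqref{E:ode} starting in $D\cap[0,R]^M$ then satisfies
\[
|u(t)-\phi_t(u(0))|\lesssim\rho+\rho^{\theta'},\qquad t\in h\N\cap[0,t_0].
\]
Letting $\rho\to0$, any two solutions with the same starting point in $D\cap[0,R]^M$ agree on $[0,t_0]$.

This holds almost surely for all $R$ at once, and by Fubini's theorem we may discard the Poisson processes. On a bounded time interval, solutions starting at $u^z$ stay in some $D\cap[0,R]^M$, by Proposition \ref{P:basic}. Finitely many applications of the local statement prove uniqueness, for all $z$ simultaneously.

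We now drop the assumption of bounded jumps. Existence follows from Proposition \ref{P:euler} with $X^{k,n}=X^k$. By Proposition \ref{P:basic}, the solution takes values in $E$ and all the $C^k$ are strictly increasing.
\end{proof}

\subsection{Measurability, the strong Markov property and approximation}\label{S:markov}

Let $(Z^n,C^n)$ be the scheme \eqref{E:euler} with $X^{k,n}=X^k$ and $z_n=z$, and let $I^n_t=\int_0^tb(Z^n_s)\,ds$. By induction on the steps, $C^n_t$ is a stopping point and $I^n_t$ is $\fil_{C^n_t}$-measurable. By Proposition \ref{P:euler} and uniqueness, $(C^n_t,I^n_t)\to(C_t,I_t)$ almost surely, where $I_t=\int_0^tb(Z_s)\,ds$. In particular, $Z=F(z,X)$ for a measurable map $F$.

Let $g$ be continuous and vanish unless its first argument is at most $c'$. Then $g(C^n_t,I^n_t)$ is $\fil_{c'}$-measurable, and so is its limit $g(C_t,I_t)$. By the right continuity of $(\fil_c)$, $C_t$ is a stopping point and $I_t$ is $\Fil_t$-measurable. Hence so is $Z_t$, and the solution is strong.

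Let $T$ be a finite $(\Fil_t)$-stopping time and $B\in\Fil_T$. With strict inequalities understood in every coordinate,
\[
B\cap\{C_T<c\}=\bigcup_{t\in\mathbb Q_+}B\cap\{T\leq t\}\cap\{C_t<c\}\in\fil_c .
\]
So $C_T$ is a stopping point and $\Fil_T\subset\fil_{C_T}$. Approximating $C_T$ from above by stopping points with dyadic coordinates, we see that the family $\tilde X^k=X^k(C^k_T+\cdot)-X^k(C^k_T)$, $k\leq m$, has the law of $X$ and is independent of $\fil_{C_T}$. The function $Z_{T+\cdot}$ solves \eqref{E:tce} with drivers $\tilde X$ and starting point $Z_T$. Since uniqueness holds for all starting points at once, $Z_{T+\cdot}=F(Z_T,\tilde X)$ almost surely. This is the strong Markov property.

\begin{proof}[Proof of Theorem \ref{T:euler}]
By Proposition \ref{P:euler} and uniqueness, we only need to show that for $k\neq l$ the processes $X^k\circ C^k$ and $X^l\circ C^l$ almost surely have no common jump before a given time $T$.

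Let $(\mathscr H_s)$ be the augmented filtration of $X^k$, enlarged at time zero by all the other drivers. For an $\mathscr H_0$-measurable $a>0$, put $\sigma(a)=T\wedge\inf\{t:C^l_t\geq a\}$ and $\tau(a)=C^k_{\sigma(a)}$. Since the solution is strong,
\[
\{\tau(a)<s\}=\{C^k_T<s\}\cup\bigcup_{t\in\mathbb Q_+}\{C^k_t<s,\ C^l_t\geq a\}\in\mathscr H_s ,
\]
so $\tau(a)$ is a stopping time. The clocks are continuous and strictly increasing, so $\tau(a-a/n)$ increases to $\tau(a)$, strictly on $\{\sigma(a)<T\}$. By quasi-left-continuity, $X^k$ almost surely does not jump at $\tau(a)$ on that event. It remains to let $a$ run through the jump times of $X^l$.
\end{proof}

\subsection{Stickiness and martingales}

We finish the proof of Theorem \ref{T:main} by checking the remaining properties in Definition \ref{D:sticky}. Since $C^i$ is strictly increasing, the $i$th coordinate vanishes on no interval. If $z_i>0$, that coordinate stays positive for a while. If $z_i=0$, then $L_i(C^i_t)\leq\Lambda t$ by Proposition \ref{P:basic}, and so
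\[
\lambda\int_0^t\I(i\in A(Z_s))\,ds\leq C^i_t\leq\gamma_i(2\Lambda t)=o(t)\qquad(t\to0),
\]
because $\gamma_i$ has no drift \cite[Proposition III.8]{Be}.

Let $g\in C_c^\infty(\R^d)$ and let $Z^n$ be the scheme of Section \ref{S:markov}. Given the past and $Z^n_{l/n}=x$, its next increment is distributed as the value at time $1/n$ of the L\'evy process with generator $\sum_k\beta_k(x)\mathcal L_k+b(x)\cdot\nabla$. The conditional mean of the increment of $g(Z^n)$ is therefore $\mathcal Ag(x)/n+O(n^{-2})$, uniformly in $x$. Summing, and using Proposition \ref{P:euler}(a), we obtain
\[
\EE\, g(Z_t)=g(z)+\EE\int_0^t\mathcal Ag(Z_s)\,ds
\]
for almost every $t$, and then for every $t$ by right continuity. As this holds for every $z$, the Markov property gives the martingale property. \qed

\section{Stable drivers at a corner}\label{S:counter}

We now prove Theorem \ref{T:counter}. The idea is that a lag $\delta$ between two sticky stable processes changes the time during which both are positive by much more than $\delta$. The equation will repeatedly convert this change into a new lag. The letters $\delta$ and $N$ are given new meanings in this section.

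For $i=1,2$, let $Y^i$ be the solution of
\begin{equation}\label{E:Y}
Y^i_t=\xi^i(c^i_t)+t-c^i_t,\qquad c^i_t=\int_0^t\chi_i(s)\,ds,\qquad\chi_i(s)=\I(Y^i_s>0).
\end{equation}
By \cite[Theorem 1 and Propositions 1--3]{RU}, this solution is unique path by path, adapted and strong Markov. It is obtained by composing $\xi^i$, reflected at its infimum, with $c^i$, which is the inverse of $c\mapsto c-\inf_{s\leq c}\xi^i(s)$. Hence the excursion intervals of $Y^i$ are the jump intervals of $a\mapsto a+\Gamma(a)$, where $\Gamma$ is a stable subordinator of index $1/\alpha$. Put
\[
\nu=1-1/\alpha\in(0,1/2),\qquad\vartheta=(1-2\nu)/4>0 .
\]
The potential measure of $\Id+\Gamma$ is dominated by Lebesgue measure, so the compensation formula gives
\begin{equation}\label{E:positive}
\PP(Y^i_t>0)\lesssim\int_0^ts^{-1/\alpha}\,ds\lesssim t^\nu .
\end{equation}
Fix a smooth function $\omega:\R\to[0,1]$, supported in $[2,5]$ and equal to $1$ on $[3,4]$.

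\begin{lemma}\label{L:spread}
For small $T>0$, $0<\delta\leq T/8$ and $0\leq\ell\leq T$, the variable
\[
W=\int\omega(s/T)\big[\chi_1(s+\ell+\delta)-\chi_1(s+\ell)\big]\chi_2(s)\,ds
\]
satisfies, with a constant depending only on $\alpha$,
\[
\sup_y\PP\big(|W-y|\leq\delta^{1-\vartheta}\ \big|\ Y^1_T=Y^2_T=0\big)\lesssim T^\nu+\delta^\vartheta/T .
\]
\end{lemma}

\begin{proof}
We begin with three estimates for one copy $Y$ started at zero. With $O=\int_0^\delta\I(Y_s>0)\,ds$, as $\delta\to0$,
\begin{equation}\label{E:three}
\begin{gathered}
\PP(O\leq\delta/32)\to1,\qquad\PP(O\leq\delta/8,\ Y>0\text{ on }[\delta,2\delta])\gtrsim\delta^\nu,\\
\PP(O\geq\delta/2,\ Y_\delta=0)\gtrsim\delta^\nu .
\end{gathered}
\end{equation}
Indeed, the jumps of $\Gamma$ on $[0,\delta]$ of size at most $\delta/2$ have expected sum $O(\delta^{1+\nu})$, so their sum is below $\delta/32$ with probability tending to one. The larger jumps are independent of them, and their number is Poisson with mean of order $\delta^\nu$. The first estimate corresponds to having no large jump. For the second, let the first large jump occur in $[7\delta/8,15\delta/16]$ and exceed $2\delta$. For the third, let it occur in $[0,\delta/8]$ with size in $(\delta/2,3\delta/4)$, the earlier jumps adding up to less than $\delta/32$. The corresponding excursion ends before time $\delta$, and we apply the strong Markov property and \eqref{E:positive} at its end.

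Now condition on $Y^1_T=Y^2_T=0$. Let $s_j=3T+2j\delta$ and $B_j=[s_j,s_j+\delta]$, for $0\leq j<J=\lfloor T/(2\delta)\rfloor$. Call $j$ \emph{ready} if $Y^1_{s_j+\ell}=Y^2_{s_j}=0$. Call it \emph{good} if, in addition,
\[
Y^2_{s_j+\delta}=0,\qquad\int_{B_j+\ell}\chi_1\leq\delta/8,\qquad\chi_1=1\text{ on }B_j+\ell+\delta .
\]
By \eqref{E:positive} and Markov's inequality, at least $J/2$ indices are ready, except with probability $O(T^\nu)$. By the Markov property of $(Y^1_{\cdot+\ell},Y^2)$ and \eqref{E:three}, the successive ready indices are good independently, with a common probability $\gtrsim\delta^\nu$. By Chebyshev's inequality, the number of good indices is $\gtrsim T\delta^{\nu-1}$, except with probability $O(T^\nu+\delta^{1-\nu}/T)$.

Condition further on $Y^1$, and on $Y^2$ outside the interiors of the $B_j$. This determines the good indices. By the Markov property, the contributions $W_j$ of the blocks $B_j$ to $W$ are now independent. For good $j$, $W_j$ lies between $\int_{B_j}\chi_2-\delta/8$ and $\int_{B_j}\chi_2$. By \eqref{E:three}, $W_j\leq\delta/32$ with probability at least $1/2$, and $W_j\geq3\delta/8$ with probability $\gtrsim\delta^\nu$. In terms of the concentration function $\mathcal Q(V;l)=\sup_y\PP(y\leq V\leq y+l)$, this gives $1-\mathcal Q(W_j;\delta/4)\gtrsim\delta^\nu$.

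The Kolmogorov--Rogozin inequality \cite{Ro} states that, for independent summands and $l'\geq l>0$,
\[
\mathcal Q\Big(\sum_jW_j;l'\Big)\lesssim\frac{l'}l\Big(\sum_j\big(1-\mathcal Q(W_j;l)\big)\Big)^{-1/2}.
\]
With $l=\delta/4$ and $l'=2\delta^{1-\vartheta}$, the right-hand side is $\lesssim\delta^{-\vartheta}(T\delta^{2\nu-1})^{-1/2}=\delta^\vartheta T^{-1/2}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
\emph{The equation.} Let $t_n=10^{-n}$ and $a_n=e^{-n^2}$, and define the $C_b^\infty$ functions
\[
g_1(t)=\sum_{n\geq2}a_n\,\omega(t/t_n),\qquad g_2(t)=\sum_{n\geq2}a_n\,\omega(t/t_n-3).
\]
Choose $\varphi\in C_b^\infty$ with $|\varphi|\leq2$ and $\varphi(w)=w$ on $[0,1]$, and put $\varrho(x)=1+g_2(x_3)\varphi(x_4)$. The coefficients
\begin{gather*}
\beta(x)=\big(\varrho(x)\I(x_1>0),\ \I(x_2>0)\big),\\
b(x)=\big(\varrho(x)\I(x_1\leq0),\ \I(x_2\leq0),\ 1,\ g_1(x_3)\I(x_1>0,x_2>0)\big)
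\end{gather*}
satisfy (H2). The sets $\mathcal R_i$ are Lebesgue null, as in Section \ref{S:random}, so solutions exist by Proposition \ref{P:euler}.

Let $Z$ be a solution from $0$. Write $w$ for its fourth coordinate, which lies in $[0,1]$, and $\tau_t=\int_0^t\varrho(Z_s)\,ds$. By Proposition \ref{P:basic} and uniqueness for \eqref{E:Y}, the first two coordinates of $Z$ are $Y^1\circ\tau$ and $Y^2$. Hence
\[
\tau_t=t+\int_0^tg_2(s)w_s\,ds,\qquad w_t=\int_0^tg_1(s)\chi_1(\tau_s)\chi_2(s)\,ds .
\]
On $[0.8t_n,5t_n]$, the function $\tau_t-t$ equals a constant $\ell_n\in[0,a_n]$. Let $w_n$ denote the value of $w$ at time $0.8t_n$, and let $c_0=\int\omega\in[1,3]$. Then
\begin{equation}\label{E:recursion}
w_{n-1}=w_n+a_n\int\omega(s/t_n)\chi_1(s+\ell_n)\chi_2(s)\,ds,\qquad\ell_{n-1}=\ell_n+c_0a_nt_nw_{n-1}.
\end{equation}

\emph{A second copy.} Suppose that $Z$ is strong. Below, $n\geq n_0$, where $n_0$ is large and deterministic. Since $a_n=o(t_n)$, $C_{0.8t_n}$ is bounded by the stopping point $(c^1_{0.85t_n},c^2_{0.85t_n})$. The path of $Y=(Y^1,Y^2)$ on $[0,t]$ determines $\xi^i$ on $[0,c^i_t]$, and the $c^i$ are strictly increasing. Therefore $(\ell_n,w_n)=\Psi_n(Y)$ almost surely, for a measurable $\Psi_n$ which depends only on the path on $[0,0.9t_n]$.

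For $N>n_0$, let $S=\inf\{t\geq2a_N:Y^1_t=0\}$ and $Y'=(Y^1_{S+\cdot},Y^2)$. Then $Y'$ has the law of $Y$, so $(\ell'_n,w'_n)=\Psi_n(Y')$ satisfies \eqref{E:recursion} with $\chi_1(S+\cdot)$ in place of $\chi_1$. As $N\to\infty$, $\PP(S=2a_N)\to1$ by \eqref{E:positive}, and $Y'\to Y$ in probability in the product Skorohod topology. Since the law of $Y'$ is fixed, Lusin's theorem gives $\Psi_{n_0}(Y')\to\Psi_{n_0}(Y)$ in probability. In terms of the lags $\delta_n=2a_N+\ell'_n-\ell_n$, this implies that
\begin{equation}\label{E:close}
\delta_{n_0}\to0\quad\text{in probability as }N\to\infty .
\end{equation}

\emph{Growth of the lag.} Work on $\{S=2a_N\}$ and let $n_0<n\leq N$. We have $\delta_N\geq a_N\geq e^{-N^3}$ and $|\delta_n|\leq3a_n$. The variables $\ell_n,\ell'_n,w_n,w'_n$ are determined by $Y$ on $[0,t_n]$. By \eqref{E:recursion},
\[
\delta_{n-1}=\delta_n+c_0a_nt_n(w'_n-w_n)+c_0a_n^2t_n\operatorname{sgn}(\delta_n)\,W,
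\]
where $W$ is the variable of Lemma \ref{L:spread} with $T=t_n$, $\delta=|\delta_n|$ and $\ell=\ell_n\wedge(\ell_n+\delta_n)$. For large $n$,
\[
a_n^2t_n\big(e^{-n^3}\big)^{1-\vartheta}\geq e^{-(n-1)^3}.
\]
Hence the Markov property at time $t_n$, Lemma \ref{L:spread} and \eqref{E:positive} give
\[
\PP\big(S=2a_N,\ |\delta_n|\geq e^{-n^3},\ |\delta_{n-1}|<e^{-(n-1)^3}\big)\lesssim t_n^\nu+a_n^\vartheta/t_n .
\]
These bounds are summable and do not depend on $N$. If $n_0$ is large enough, then $\PP(|\delta_{n_0}|\geq e^{-n_0^3})\geq1/2$ for all large $N$. This contradicts \eqref{E:close}, so there is no strong solution.

Finally, suppose that uniqueness held almost surely, or that the scheme with exact drivers converged in probability. In either case, by Proposition \ref{P:euler}, a deterministic subsequence of the $u^n$ would converge almost surely to a solution. The argument opening Section \ref{S:markov} would show that this solution is strong, which is impossible.
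\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M.~A. Aizerman and F.~R. Gantmakher, \emph{On the stability of periodic motions}, J. Appl. Math. Mech. 22 (1958).

\bibitem{Am} M.~Amir, \emph{Sticky Brownian motion as the strong limit of a sequence of random walks}, Stochastic Process. Appl. 39 (1991).

\bibitem{Be} J.~Bertoin, \emph{L\'evy processes}, Cambridge University Press, 1996.

\bibitem{BH} N.~Bou-Rabee and M.~Holmes-Cerfon, \emph{Sticky Brownian motion and its numerical solution}, SIAM Rev. 62 (2020).

\bibitem{Br} A.~Bressan, \emph{Unique solutions for a class of discontinuous differential equations}, Proc. Amer. Math. Soc. 104 (1988).

\bibitem{CPU} M.~E. Caballero, J.~L. P\'erez Garmendia and G.~Uribe Bravo, \emph{Affine processes on $\R_+^m\times\R^n$ and multiparameter time changes}, Ann. Inst. Henri Poincar\'e Probab. Stat. 53 (2017).

\bibitem{Ch} R.~Chitashvili, \emph{On the nonexistence of a strong solution in the boundary problem for a sticky Brownian motion}, Proc. A. Razmadze Math. Inst. 115 (1997).

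\bibitem{Da} A.~M. Davie, \emph{Uniqueness of solutions of stochastic differential equations}, Int. Math. Res. Not. (2007).

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.

\bibitem{FGV} T.~Fattler, M.~Grothaus and R.~Vo{\ss}hall, \emph{Construction and analysis of a sticky reflected distorted Brownian motion}, arXiv:1409.7171.

\bibitem{Fe} W.~Feller, \emph{The parabolic differential equations and the associated semi-groups of transformations}, Ann. of Math. 55 (1952).

\bibitem{GT} N.~Gabrielli and J.~Teichmann, \emph{Pathwise construction of affine processes}, arXiv:1412.7837.

\bibitem{Gl} P.~Glasserman, \emph{Gradient estimation via perturbation analysis}, Kluwer, 1991.

\bibitem{Gr} C.~Graham, \emph{The martingale problem with sticky reflection conditions, and a system of particles interacting at the boundary}, Ann. Inst. H. Poincar\'e Probab. Statist. 24 (1988).

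\bibitem{HW} C.~Howitt and J.~Warren, \emph{Consistent families of Brownian motions and stochastic flows of kernels}, Ann. Probab. 37 (2009).

\bibitem{IW} N.~Ikeda and S.~Watanabe, \emph{Stochastic differential equations and diffusion processes}, North-Holland, 1981.

\bibitem{JH} C.~Jiang and M.~Holmes-Cerfon, \emph{A modified Euler--Maruyama method to simulate a one-dimensional sticky diffusion}, arXiv:2606.27259.

\bibitem{KS} P.~Kr\"uhner and A.~Schnurr, \emph{Time change equations for L\'evy type processes}, arXiv:1508.02235.

\bibitem{Ku80} T.~G. Kurtz, \emph{Representations of Markov processes as multiparameter time changes}, Ann. Probab. 8 (1980).

\bibitem{Ku14} T.~G. Kurtz, \emph{Weak and strong solutions of general stochastic models}, arXiv:1305.6747.

\bibitem{MLZ} C.~Meier, L.~Li and G.~Zhang, \emph{Simulation of multidimensional diffusions with sticky boundaries via Markov chain approximation}, European J. Oper. Res. 305 (2023).

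\bibitem{RS} M.~Z. R\'acz and M.~Shkolnikov, \emph{Multidimensional sticky Brownian motions as limits of exclusion processes}, Ann. Appl. Probab. 25 (2015).

\bibitem{RU} M.~Ram\'irez and G.~Uribe Bravo, \emph{The sticky L\'evy process as a solution to a time change equation}, arXiv preprint, January 2023.

\bibitem{Ro} B.~A. Rogozin, \emph{On the increase of dispersion of sums of independent random variables}, Theory Probab. Appl. 6 (1961).

\bibitem{Sa} K.~Sato, \emph{L\'evy processes and infinitely divisible distributions}, Cambridge University Press, 1999.

\bibitem{Sh} A.~V. Shaposhnikov, \emph{Some remarks on Davie's uniqueness theorem}, Proc. Edinb. Math. Soc. 59 (2016).

\bibitem{Ts} B.~S. Tsirelson, \emph{An example of a stochastic differential equation having no strong solution}, Theory Probab. Appl. 20 (1975).

\bibitem{Wa} J.~Warren, \emph{Branching processes, the Ray--Knight theorem, and sticky Brownian motion}, S\'eminaire de Probabilit\'es XXXI, Springer, 1997.

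\bibitem{We} A.~D. Wentzell, \emph{On boundary conditions for multidimensional diffusion processes}, Theory Probab. Appl. 4 (1959).

\bibitem{Wh} W.~Whitt, \emph{Some useful functions for functional limit theorems}, Math. Oper. Res. 5 (1980).

\end{thebibliography}

\end{document}
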